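\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}

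\title{Stabilisation of the moduli part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambro, Cascini, Shokurov and Spicer showed, assuming termination of flips, that a fibration has a BP stable model with nef moduli part after some birational base change. We prove that no base change is needed if the degeneration divisor of the fibration is log canonical. In general, we bound the failure of BP semi-stability by $n/2$ times the failure of log canonicity, where $n$ is the relative dimension. This constant is optimal. The generic fibre may be any log canonical pair with a good minimal model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kodaira's formula splits the relative canonical divisor of an elliptic fibration into a part which records the singular fibres and a part which comes from the $j$-line. Over a base of dimension at least two, the $j$-invariant may have points of indeterminacy, and the formula becomes compatible with base change only after these are resolved. This paper studies how much the base of an arbitrary fibration must be modified for the same purpose, and how large the error is if it is left unmodified.

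Let $f\colon X\to Z$ be a projective contraction between normal quasi-projective complex varieties, and let $(X,B)$ be a pair which is log canonical over the generic point of $Z$. The discriminant $B_Z$ is defined by log canonical thresholds over the prime divisors of $Z$. The pair $(X/Z,B)$ is BP stable if the formation of $K_Z+B_Z$ commutes with birational base change, and in that case its moduli part is $M_X=K_X+B-f^*(K_Z+B_Z)$. Suppose that $(X,B)$ is log canonical, $B\ge0$ and $K_X+B$ is $f$-nef. Assuming termination of flips, Ambro, Cascini, Shokurov and Spicer \cite[Theorem 1.1]{ACSS}, following \cite{Sho}, construct a birational morphism $\alpha\colon Z'\to Z$ and a maximal BP stable model over $Z'$ with nef moduli part (see also \cite{CHLX,FS}).

The morphism $\alpha$ comes from weak semi-stable reduction, which gives no control over it. More is known in special cases. For lc trivial fibrations, the moduli part on the base stabilises once the locus where the family degenerates is a simple normal crossing divisor \cite{Kaw,Amb,Kol07}. For curves of genus at least two, the corresponding statement is the extension theorem of de Jong and Oort \cite{dJO}, which Mochizuki generalised to toroidal bases \cite{Moc}.

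We treat fibres of any Kodaira dimension and bases with arbitrary singularities. The results are expressed in terms of the \emph{degeneration divisor}
\[
\Theta_Z=\sum_P\Big(1-\frac1{r_P}\Big)P .
\]
Here $r_P$ is the least ramification index along the prime divisor $P$ after which the generic fibre has a log resolution with log smooth reduction at $P$, and $r_P=\infty$ if there is none (cf.\ Definition \ref{d_theta}). For example, if $(X,B)$ is log smooth over the complement of a reduced divisor $\Sigma$, then $\Theta_Z\le\Sigma$. We call $(X/Z,B)$ \emph{generically good} if, over some dense open subset of $Z$, the $\R$-divisor $B$ is effective and $(X,B)$ is log canonical and has a good minimal model.

\begin{theorem}\label{t_main1}
Let $(X/Z,B)$ be generically good, and let $\Delta\ge\Theta_Z$ be a $\Q$-divisor such that $(Z,\Delta)$ is log canonical.

Then there exist a log canonical pair $(Y,C)$ with $C\ge0$ and a projective contraction $g\colon Y\to Z$, birational to $X$ over $Z$, such that
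\begin{enumerate}
\item over the generic point of $Z$, the pair $(Y,C)$ is crepant to a good minimal model of $(X,B)$, and so to $(X,B)$ itself if $K_X+B$ is $f$-nef;
\item the moduli part $M_Y$ of $(Y/Z,C)$ is nef;
\item $(Y/Z,C)$ is BP stable and log stable, with discriminant $\Delta$;
\item $(Y/Z,C)$ is maximal;
\item if $(Z,\Delta)$ is $\Q$-factorial and dlt, then no divisor on $Y$ has image of codimension at least two in $Z$; and
\item if $(Z,\Delta)$ is log smooth and $\Delta$ is reduced, then $g$ is equidimensional and $(Y/Z,C)$ satisfies Property $(*)$.
\end{enumerate}
\end{theorem}

Thus $\alpha$ can be the identity. Since $\Theta$ depends only on the generic fibre, the theorem also applies to every birational model of $Z$. For an arbitrary base, $\alpha$ can therefore be any log resolution of $(Z,\Theta_Z)$. If $K_Z+\Theta_Z$ is $\Q$-Cartier, it can be the log canonical modification \cite{OX}, which is a canonical choice.

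Termination of flips is replaced here by an assumption on the generic fibre. If $K_X+B$ is $f$-nef, this assumption says that $K_X+B$ is semi-ample on the generic fibre. According to the recent preprint \cite{OAa} this always holds, real boundaries being convex combinations of rational ones with nef log canonical divisor; see \cite{OAb} for the existence of minimal models. Granting \cite{OAa}, Theorem \ref{t_main1} contains \cite[Theorem 1.1]{ACSS} with no conjectural hypothesis. We do not use these preprints, and what is new here is the control of the base.

\medskip

Our second theorem removes the assumption that $(Z,\Delta)$ is log canonical, and it concerns the given pair rather than a model of it. Let $\Delta$ be a $\Q$-boundary such that $K_Z+\Delta$ is $\Q$-Cartier, and let $\mu\colon(V,\Delta_V)\to Z$ be a dlt modification (cf.\ Section \ref{s_notation}). We write
\begin{equation}\label{e_F}
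K_V+\Delta_V+F=\mu^*(K_Z+\Delta).
\end{equation}
Then $F\ge0$, and $F=0$ exactly when $(Z,\Delta)$ is log canonical.

\begin{theorem}\label{t_main2}
Let $(X/Z,B)$ be generically good of relative dimension $n$, with $K_X+B$ nef over $Z$ and $K_Z+B_Z$ an $\R$-Cartier divisor. Let $\Delta\ge\Theta_Z$ and $F$ be as in \eqref{e_F}. Let $\alpha\colon Z'\to Z$ be a projective birational morphism which factors through $V$, let $F'$ be the pull-back of $F$, and let $B_{Z'}$ be the discriminant of the induced pair over $Z'$.

Then
\[
K_{Z'}+B_{Z'}\le\alpha^*(K_Z+B_Z)+\frac n2F'.
\]
In particular, if $(Z,\Delta)$ is log canonical then $(X/Z,B)$ is BP semi-stable.
\end{theorem}

The constant $n/2$ is optimal for every $n\ge1$, already over $\mathbb A^2$ (cf.\ Example \ref{ex_sharp}). For lc trivial fibrations the assumption on the generic fibre is automatic, and the estimate is two-sided.

\begin{theorem}\label{t_trivial}
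Let $(X/Z,B)$ be a projective fibration of relative dimension $n$ with $K_X+B\sim_{f,\Q}0$, where $B\ge0$ is a $\Q$-divisor and $(X,B)$ is log canonical over the generic point of $Z$. Assume that the moduli divisor $M_Z$ on $Z$ is $\Q$-Cartier.

Then, with $\Delta$, $\alpha$ and $F'$ as in Theorem \ref{t_main2},
\[
0\le\alpha^*M_Z-M_{Z'}\le\frac n2F'.
\]
In particular, the moduli b-divisor descends to $Z$ if $(Z,\Delta)$ is log canonical.
\end{theorem}

All three results follow from a Hartogs type theorem (Theorem \ref{t_hartogs}): if a relative pluricanonical form is logarithmic over the divisors of $Z$, then its poles over exceptional divisors are bounded by $\frac n2F$. The main step is an Arakelov inequality for curves which lie \emph{inside} the boundary of the base (Proposition \ref{p_arakelov}). We use the Higgs sheaves that Viehweg and Zuo attach to a pluricanonical form \cite{VZ01,VZ03}; the constant $n/2$ is the one in their inequality for families over a curve \cite{VZ06}. We combine these with Langer's semistability theorem along the boundary \cite{Lan} and with the generic semipositivity theorem of Campana and P\u aun \cite{CP}. Viehweg--Zuo sheaves and generic semipositivity were first combined in the work of Campana and P\u aun on Viehweg's hyperbolicity conjecture; see \cite{CZ} for a recent version for pairs. The Arakelov inequality controls only the divisors on a dlt modification. To reach all other valuations, we apply it to a determinant on a fibre power, as in Viehweg's fibre product trick.

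\section{Preliminaries}

\subsection{Notation}\label{s_notation}
We work over $\CC$, with quasi-projective varieties, and use the terminology of \cite[Section 2]{ACSS}. In particular, pairs may have negative coefficients. A divisor or vector bundle is nef if it is nef on every complete curve. Divisorial valuations have value group $\mathbb Z$ and are identified with prime divisors. We write $A_{X,B}(u)$ for the log discrepancy of $u$, and $m_PD$ for the coefficient of $P$ in $D$. An alteration is a projective, surjective and generically finite morphism.

BP stability and log stability are equivalent \cite[Theorem 2.11]{ACSS}. A pair $(Y/Z,C)$ with projective contraction $g$ satisfies {\bf Property $(*)$} if there is a log smooth pair $(Z,\Sigma)$, with $\Sigma$ reduced, such that the vertical part of $C$ is $g^{-1}(\Sigma)$ and $(Y,C+g^*(\Sigma^+-\Sigma))$ is log canonical over any open set on which a reduced divisor $\Sigma^+\ge\Sigma$ has simple normal crossings. We use the word {\bf maximal} in the sense established in \cite[Proposition 2.21]{ACSS}: if a BP stable pair with nef moduli part $M'$ is crepant to $(Y,C)$ over the generic point, then $M_Y-M'$ is linearly equivalent to an effective divisor on a common model.

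Let $\Delta$ be a $\Q$-boundary on $Z$ with $K_Z+\Delta$ a $\Q$-Cartier divisor. A {\bf dlt modification} is a projective birational morphism $\mu\colon V\to Z$ such that $(V,\Delta_V)$ is $\Q$-factorial and dlt and $K_V+\Delta_V$ is $\mu$-nef, where $\Delta_V$ is the sum of $\mu_*^{-1}\Delta$ and the reduced exceptional divisor. It exists by \cite[Theorem 1.34]{Kol13}. If $(Z,\Delta)$ is log canonical, it can be chosen to extract any given log canonical place.

Passing to a log resolution and adding an effective exceptional divisor to the crepant pull-back, so as to obtain a boundary, does not affect the existence of a good minimal model \cite[Lemma 2.15]{HH}. We also need the following combination of \cite[Theorem 1.1]{HX}, \cite[Theorem 1.2]{Has} and \cite[Theorem 1.7]{HH}.

\begin{theorem}\label{t_mmp}
Let $(X,B)$ be a log canonical pair with $B\ge0$, projective over $Z$, which has a good minimal model over a dense open subset of $Z$. Assume that all its log canonical centres dominate $Z$.

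Then some $(K_X+B)$-MMP over $Z$ ends with a good minimal model.
\end{theorem}

Besides the usual negativity lemma \cite[Lemma 3.39]{KM}, we use a well known variant.

\begin{lemma}\label{l_neg}
Let $\mu\colon V\to Z$ be a projective birational morphism of normal varieties, with $V$ $\Q$-factorial, and let $H$ be ample on $V$. Let $D$ be a $\Q$-divisor with $\mu_*D\ge0$. Assume that $D\cdot H^{\dim S-1}\cdot S\le0$ for every exceptional prime divisor $E$ and every component $S$ of a general fibre of $E\to\mu(E)$.

Then $D\ge0$.
\end{lemma}

\begin{proof}
Write $D=D^+-D^-$, with $D^\pm\ge0$ having no common component. Suppose that $D^-\neq0$, and let $k=\dim\mu(\Supp D^-)$. Cut $V$ by $k$ general hyperplanes of $Z$, and then by general members of a multiple of $H$, down to a normal surface. On this surface $D^-$ is non-zero and exceptional, so $D\cdot D^-\ge-(D^-)^2>0$. This contradicts the assumption.
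\end{proof}

\subsection{The degeneration divisor}
From now on $K=\CC(Z)$ and $d=\dim Z$. The generic fibre $(X_\eta,B_\eta)$ is a geometrically integral projective log canonical pair of dimension $n$ over $K$, with $B_\eta\ge0$. A {\bf model} of $K$ is a normal variety with function field $K$.

\begin{definition}\label{d_theta}
Let $v_1$ be a divisorial valuation of a finite extension $K_1$ of $K$, with valuation ring $\cO_1$. A {\bf smooth model} at $v_1$ consists of a smooth projective $\cO_1$-scheme $\cX$, a reduced relative simple normal crossing divisor $\cD$, and a birational morphism $\cX_{K_1}\to X_\eta\otimes K_1$ such that $\cD$ contains the exceptional divisors and the strict transform of $\Supp B_\eta$.

Let $P$ be a prime divisor on a model $V$ of $K$. We denote by $r_P$ the least ramification index of an extension $v_1$ of $\ord_P$ at which there is a smooth model, and set $r_P=\infty$ if there is no such extension. The {\bf degeneration divisor} is $\Theta_V=\sum_P(1-1/r_P)P$.
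\end{definition}

One log resolution of $(X_\eta,B_\eta)$ gives a smooth model, with $K_1=K$, at all but finitely many $P\subset V$. So $\Theta_V$ is a divisor. When $V$ is fixed, we fix a smooth model of ramification index $r_P$ for each $P$ with $r_P<\infty$, using this one resolution for almost all $P$.

If $\Delta\ge\Theta_Z$, then $\Delta_V\ge\Theta_V$ on every dlt modification. Products of smooth models are smooth models, so $\Theta_V$ does not increase when $(X_\eta,B_\eta)$ is replaced by a power.

\subsection{Forms and their weights}
A {\bf form} is a formal product $s=\prod s_j^{c_j}$, where the $s_j$ are non-zero rational $n$-forms on $X_\eta$ and the $c_j$ are real numbers with $\sum c_j=1$. It is a {\bf $\Q$-form} if the $c_j$ are rational, that is, if some power $s^m$ is a rational $m$-canonical form. It is {\bf admissible} if $\dv(s)+B_\eta\ge0$. Admissibility does not change if $(X_\eta,B_\eta)$ is replaced by a minimal model.

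For a rational differential form $\Omega$ of top degree on a complex variety and a divisorial valuation $u$, set $a_u(\Omega)=1+\ord_u\Omega$, and extend this linearly to formal products. By the ramification formula, under a finite extension of function fields $a_u(\Omega)$ is multiplied by the ramification index.

Let $v$ be a divisorial valuation of $K$. We always denote by $t$ a uniformiser at $v$, and by $\omega$ a rational $d$-form on $Z$ with $a_v(\omega)=0$. A divisorial valuation $u$ of $\CC(X)$ lies {\bf over} $v$ if $u|_K$ is a positive multiple of $v$. The {\bf weight} of an admissible form $s$ at $v$ is
\[
w_v(s)=\inf_{u\text{ over }v}\frac{a_u(s\wedge\omega)}{u(t)} .
\]
Up to normalisation, this is the minimum of the weight function of \cite{MN}. It is a concave function of $s$.

\begin{lemma}\label{l_weight}
Let $s$ be an admissible form.
\begin{enumerate}
\item If $v'$ extends $v$ to a finite extension of $K$ with ramification index $e$, then $w_{v'}(s)=e\,w_v(s)$.
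\item Let $\cY$ be a normal integral scheme, flat and projective over $\cO_v$, whose function field is a finite extension of $\CC(X)$. Let $\cY_0$ be the reduction of its special fibre. Assume that $(\cY,\mathcal B+\cY_0)$ is log canonical for a horizontal divisor $\mathcal B$ such that $\dv(s)+\mathcal B\ge0$ on the generic fibre. Then $w_v(s)$ is the minimum of $a_u(s\wedge\omega)/u(t)$ over the components $u$ of $\cY_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio $a_u(s\wedge\omega)/u(t)$ is unchanged when $u$ is extended to a finite extension of $\CC(X)$. Since $X_\eta$ is geometrically integral, every $u$ over $v$ has an extension over $v'$. This gives (1).

Let $c$ be the minimum in (2). Then $G=\dv(s\wedge\omega)+\mathcal B+\cY_0-c\dv(t)$ is effective. For every $u$ over $v$ we get
$a_u(s\wedge\omega)-c\,u(t)=A_{\cY,\mathcal B+\cY_0}(u)+u(G)\ge0$.
\end{proof}

If the special fibre in (2) is reduced, then $a_u(s\wedge\omega)$ is the order of $s$ along $u$ as a relative canonical form. For a model $V$ of $K$, or of a finite extension of $K$, the lemma shows that
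\[
D_V(s)=\sum_{P\subset V}w_P(s)P
\]
is a divisor. If $\pi\colon W\to V$ is an alteration and $V$ is $\Q$-factorial, then every component of $D_W(s)-\pi^*D_V(s)$ is contracted by $\pi$.

We now relate weights to the moduli part. Let $(Y,C)$ be a pair with a projective contraction $g\colon Y\to Z$ birational to $f$, and let $K_Z+\Delta$ be $\R$-Cartier. The divisors which are $\R$-linearly equivalent to $K_Y+C-g^*(K_Z+\Delta)$ are exactly those of the shape
\[
\Gamma(s)=\dv(s\wedge\omega_0)+C-g^*(\dv(\omega_0)+\Delta),
\]
where $s$ is a form. The choice of the rational $d$-form $\omega_0$ does not matter. For $u$ over $v$, set
\[
b(u)=A_{Y,C}(u)-u(t)A_{Z,\Delta}(v).
\]
Taking $\omega_0=\omega$, we find
\begin{equation}\label{e_b}
a_u(s\wedge\omega)=u(\Gamma(s))+b(u).
\end{equation}
If $v$ is a divisor on a birational model $\alpha\colon Z'\to Z$, then by definition the discriminant $C_{Z'}$ satisfies
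\begin{equation}\label{e_disc}
m_v\big(K_{Z'}+C_{Z'}-\alpha^*(K_Z+\Delta)\big)=-\inf_{u\text{ over }v}\frac{b(u)}{u(t)}.
\end{equation}
Hence $(Y/Z,C)$ is BP stable with discriminant $\Delta$ if and only if this infimum is zero for every $v$ with centre on $Z$.

\subsection{Equidimensional models}
We use the main result of \cite{ACSS} in the following form.

\begin{proposition}\label{p_acss}
Let $(X/Z,B)$ be generically good.

Then there exist a projective birational morphism $\alpha\colon Z'\to Z$ and a pair $(Y'/Z',C')$, with $C'\ge0$ and equidimensional contraction $g'$, such that
\begin{enumerate}
\item over the generic point, $(Y',C')$ is crepant to a good minimal model of $(X,B)$;
\item $(Y'/Z',C')$ satisfies Property $(*)$ with respect to a divisor $\Sigma'$, and it is maximal and BP stable with discriminant $\Sigma'$; and
\item $M_{Y'}$ is nef, and semi-ample over $Z'$.
\end{enumerate}
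If $B_\eta$ is a $\Q$-divisor, then so is $C'$.
\end{proposition}

\begin{proof}
Only the generic fibre matters, so we may assume that $Z$ is projective. Take an equidimensional toroidal model $f'\colon X'\to(Z',\Sigma')$ as in \cite{AK} and \cite[Theorem 2.2]{ACSS}. Let $\overline B$ be the sum of the strict transform of the horizontal part of $B$, the horizontal exceptional divisors, and $f'^{-1}(\Sigma')$. Then $(X'/Z',\overline B)$ satisfies Property $(*)$ by \cite[Proposition 2.16]{ACSS}. Theorem \ref{t_mmp}, applied to $\overline B-\epsilon f'^*\Sigma'$ for small $\epsilon>0$, gives a $(K_{X'}+\overline B)$-MMP over $Z'$ which ends with a good minimal model $(Y',C')$. The existence of this model is all that termination is needed for in the proof of \cite[Theorem 1.1]{ACSS}. As there, the assertions follow from \cite[Proposition 2.18, Lemma 3.1, Theorem 4.3, Propositions 4.1 and 2.21]{ACSS}.
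\end{proof}

Every vertical prime divisor $u$ on $Y'$ dominates a divisor on $Z'$. By Property $(*)$, it satisfies $b(u)=0$, where $b$ is computed for $(Y',C')$ and $(Z',\Sigma')$.

\begin{lemma}\label{l_kummer}
Let $(Y/Z,C)$ satisfy Property $(*)$, with $C\ge0$. Assume that no divisor on $Y$ has image of codimension at least two in $Z$.

Then $g\colon Y\to Z$ is equidimensional. Moreover, there is a finite cover $\widetilde Z\to Z$, with $\widetilde Z$ smooth, such that the normalised base change $\widetilde g\colon(\widetilde Y,\widetilde C)\to\widetilde Z$ is locally stable, where $\widetilde C$ is the pull-back of the horizontal part of $C$. The divisor $K_{\widetilde Y/\widetilde Z}+\widetilde C$ is the pull-back of $M_Y$.
\end{lemma}

\begin{proof}
Take a Kawamata cover, branched along a simple normal crossing divisor $\Sigma^+\ge\Sigma$, whose ramification indices along $\Sigma$ are divisible by all the coefficients of $g^*\Sigma$. Near a closed point $z\in Z$, enlarge $\Sigma^+$ to a simple normal crossing divisor $H$ with $d$ components through $z$. Let $\widetilde H$ be its reduced preimage. The pair $(Y,C+g^*(H-\Sigma))$ is log canonical, with vertical part $g^{-1}(H)$. By Abhyankar's lemma $\widetilde g^*\widetilde H$ is reduced. So the crepant pull-back of this pair is $(\widetilde Y,\widetilde C+\widetilde g^*\widetilde H)$, and it is log canonical. Equidimensionality now follows from \cite[Lemma 2.12]{ACSS}, and local stability from \cite[Theorem 4.54]{Kol23}. The last assertion holds because $K_{\widetilde Z}+\widetilde H$ is the pull-back of $K_Z+H$.
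\end{proof}

\section{An Arakelov inequality inside the boundary}

In this section we make no assumption on minimal models of $(X_\eta,B_\eta)$.

\subsection{Adapted tangent sheaves}
Let $P$ be a prime divisor on a normal variety $V$ of dimension $d$, and let $t,x_2,\dots,x_d$ be \'etale coordinates at its generic point, with $P=(t=0)$. Let $v'$ extend $\ord_P$ to a finite extension $K'$ of $\CC(V)$, with valuation ring $\cO'$. For $0\le\delta\le1$, set
\[
T_{v'}(\delta)=\Big\{c\,\partial_t+\sum c_i\partial_{x_i}\ \Big|\ v'(c)\ge\delta\, v'(t),\ v'(c_i)\ge0\Big\}\subset\Der(K').
\]
This does not depend on the coordinates. The lattice $T_{v'}(1)$ consists of the logarithmic vector fields of $\cO'$. If $v'(t)=r$, then $T_{v'}(1-1/r)=\Der(\cO')$.

Let $\Delta$ be a $\Q$-boundary on $V$. A finite cover $V_1\to V$, with $V_1$ normal, is {\bf adapted} if the pull-back of $\Delta$ is integral. We then denote by $T(V,\Delta)$ the reflexive sheaf on $V_1$ whose stalks in codimension one are the lattices $T_{v'}(m_P\Delta)$. It commutes with reflexive pull-back to further covers, and its first Chern class is the pull-back of $-(K_V+\Delta)$.

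\begin{theorem}[Campana--P\u aun]\label{t_cp}
Let $(S,\Delta)$ be a projective log canonical pair, with $\Delta$ a $\Q$-boundary and $K_S+\Delta$ nef. Let $H$ be ample on $S$ and let $S_1\to S$ be an adapted cover.

Then the dual of $T(S,\Delta)$ is nef on a general complete intersection curve cut out on $S_1$ by high multiples of $H$.
\end{theorem}

\begin{proof}
Apply \cite[Theorem 1.3]{CP} to a log resolution, with the reduced exceptional divisor added to the boundary, and to the class $H^{\dim S-1}$. It shows that the minimal slope of the dual is non-negative, a property which does not depend on the adapted cover. Then use the Mehta--Ramanathan theorem.
\end{proof}

Suppose that the coefficients of $\Delta$ have the form $1-1/r$, with $r\in\mathbb Z_{>0}\cup\{\infty\}$. A {\bf chart} of $(V,\Delta)$ is a dominant quasi-finite morphism $\phi\colon V'\to V$ such that $\phi^*(K_V+\Delta)=K_{V'}+\Sigma'$, where $(V',\Sigma')$ is log smooth and $\Sigma'$ is reduced. On a chart we have $T(V,\Delta)=T_{V'}(-\log\Sigma')$.

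\begin{lemma}\label{l_chart}
If in addition $(V,\Delta)$ is $\Q$-factorial and dlt, then every codimension two point of $V$ which lies on $\lfloor\Delta\rfloor$ is in the image of a chart.
\end{lemma}

\begin{proof}
If the point is a log canonical centre, then $(V,\Delta)$ is log smooth and $\Delta$ is reduced there. Otherwise the pair is plt at this point. By the classification of plt surface singularities \cite[Section 3.3]{Kol13}, $(V,\lfloor\Delta\rfloor)$ is \'etale locally the quotient of a smooth variety with a smooth divisor $E'$ by a cyclic group acting freely in codimension one. The other components of the pull-back of $\Delta$ have coefficients at least $1/2$, and their restriction to $E'$ has coefficient less than one. So they have at most one branch, which is smooth and transverse to $E'$. If its coefficient is $1-1/r$, we take an $r$-th root of its equation.
\end{proof}

\subsection{The Higgs bundle of a form}\label{s_higgs}
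Fix a model $V$ of $K$ and an admissible $\Q$-form $s$. The smooth models fixed after Definition \ref{d_theta} have only finitely many different generic fibres. Choose a smooth dense open set $U_0\subset X_\eta$, disjoint from $B_\eta$ and $\dv(s)$, over which each of these generic fibres maps isomorphically and does not meet $\cD$. Let $U\to U_0$ be a connected finite \'etale cover on which $s$ is given by an ordinary $n$-form $\sigma$.

Let $\cE_K$ be the graded space of $H^n_{dR}(U/K)$ for the Hodge filtration. If $K'/K$ is finite and $(\overline U,\partial U)$ is a simple normal crossing compactification of $U\otimes K'$, then
\[
\cE_K\otimes K'=\bigoplus_{k=0}^nH^k\big(\overline U,\Omega^{n-k}_{\overline U/K'}(\log\partial U)\big).
\]
Since $s$ is admissible and $(X_\eta,B_\eta)$ is log canonical, $\sigma$ is an element of the summand $k=0$. The Gauss--Manin connection induces commuting operators $\theta(\xi)$, for $\xi\in\Der(K')$, which raise $k$ by one. By \cite{Kat}, they are given by the connecting maps of the sequences
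\begin{equation}\label{e_seq}
0\to\Omega^1_{K'}\otimes\Omega^{p-1}_{\overline U/K'}(\log)\to\frac{\Omega^p_{\overline U/\CC}(\log)}{\Omega^2_{K'}\wedge\Omega^{p-2}_{\overline U/\CC}(\log)}\to\Omega^p_{\overline U/K'}(\log)\to0 .
\end{equation}

Every alteration of $V$ is dominated by a smooth alteration $W$ with the following property. There is a log smooth projective pair $(\overline W,\Sigma_W)$, with $W\subset\overline W$ open, such that $U$ spreads out to a family over $\overline W\setminus\Sigma_W$ with a log smooth relative compactification and unipotent local monodromy. We call such a $W$ {\bf prepared}. Deligne's canonical extension then gives a locally free logarithmic Higgs bundle $(\cE,\theta)$ on $(\overline W,\Sigma_W)$, which commutes with pull-back \cite{SZ,Kas}. For a prime divisor $v'$ on $W$, we write $\ord_{v'}$ for the order of a rational section of $\cE$. We use two known facts.

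\begin{enumerate}
\item[(H1)] If $(\overline U,\partial U)$ has a projective semi-stable model $(\cY,\cD_\cY)$ over the valuation ring $\cO'$ of $v'$, then the stalk of $\cE$ at $v'$ is $\bigoplus_kH^k(\cY,\Omega^{n-k}_{\cY/\cO'}(\log(\cD_\cY+\cY_0)))$ \cite[\S5]{SZ}.
\item[(H2)] Let $C\to\overline W$ be a morphism from a smooth projective curve, whose image may lie in $\Sigma_W$. Then every subsheaf of $\cE|_C$ which is stable under $T_{\overline W}(-\log\Sigma_W)|_C$ has non-positive degree.
\end{enumerate}

For (H2), note that the weight filtration makes $\cE$ an iterated extension of Higgs bundles of polarised variations of Hodge structure with unipotent monodromy. So $\cE$ is semistable \cite{Sim} and its rational Chern classes vanish. By Langer's theorem \cite[Theorem 0.2 and its characteristic zero version]{Lan}, the restriction of such a bundle to any curve is semistable as a module over $\Sym^\bullet T_{\overline W}(-\log\Sigma_W)|_C$.

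The cover $U$ degenerates along many divisors at which $X_\eta$ does not. The next lemma says that these cause no poles. It is a valuative version of the construction of Viehweg and Zuo \cite{VZ01,VZ03}.

\begin{lemma}\label{l_vz}
Let $v'$ be a prime divisor on a prepared alteration which dominates a prime divisor $P\subset V$, and let $m_P\Theta_V\le\delta\le1$.

Then $\ord_{v'}\sigma=w_{v'}(s)$, and for all $\xi_1,\dots,\xi_k\in T_{v'}(\delta)$ we have
\[
\ord_{v'}\big(\theta(\xi_1)\cdots\theta(\xi_k)\sigma\big)\ge w_{v'}(s).
\]
\end{lemma}

\begin{proof}
We may freely enlarge the field $K'$ of $v'$. So we may assume that there is a semi-stable model $(\cY,\cD_\cY)$ as in (H1). The equality follows from (H1) and Lemma \ref{l_weight}. If $\delta=1$, the inequality holds because $\theta$ is logarithmic.

Otherwise $r_P<\infty$, and we may assume that $\delta=1-1/r_P$. Let $(\cX,\cD)$ over $\cO_1\subset K_1$ be the chosen smooth model. After enlarging $K'$, we can embed $K_1$ in $K'$ so that $v'$ extends $v_1$. Then $T_{v'}(\delta)$ is generated by $\Der(\cO_1)$, so we may assume that $\xi_i\in\Der(\cO_1)$. We may also choose $\cY$ so that there is a morphism $\psi\colon\cY\to\cX$. By the choice of $U_0$, we have $\psi^{-1}(\cD)\subset\cD_\cY\cup\cY_0$.

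Let $L=\omega_{\cX/\cO_1}(\cD)$, and choose $c\in K'$ with $v'(c)=w_{v'}(s)$. For suitable $m$, the form $s^m$ is a section of $L^m$ on the generic fibre. By Lemma \ref{l_weight}, its order along the special fibre of $\cX$ is $m\,w_{v_1}(s)$. As $\cY$ is normal, $c^{-1}\sigma$ is therefore a regular section of $\psi^*L$. Pulling back forms and multiplying by $\sigma$ gives maps
\[
\rho_k\colon H^k\big(\cX,\Omega^{n-k}_{\cX/\cO_1}(\log\cD)\otimes L^{-1}\big)\to c\cdot H^k\big(\cY,\Omega^{n-k}_{\cY/\cO'}(\log(\cD_\cY+\cY_0))\big),
\]
with $\rho_0(1)=\sigma$. The sequences \eqref{e_seq} for $(\cX,\cD)$ over $\cO_1$, twisted by $L^{-1}$, have connecting maps $\tau(\xi)$ for $\xi\in\Der(\cO_1)$. These send the source of $\rho_k$ to the source of $\rho_{k+1}$. Pulling back and multiplying by $\sigma$ maps these twisted sequences to the sequences \eqref{e_seq} on $\overline U$. Hence $\theta(\xi)\rho_k=\rho_{k+1}\tau(\xi)$. It follows that $\theta(\xi_1)\cdots\theta(\xi_k)\sigma$ lies in the image of $\rho_k$, and we conclude by (H1).
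\end{proof}

\subsection{The inequality}
The constant $n/2$ comes from the following elementary estimate.

\begin{lemma}\label{l_slope}
Let $\cT$ be a vector bundle on a smooth projective curve. Assume that it has a filtration by subbundles whose graded pieces contain subsheaves $\cT_j$ of full rank with nef duals. Let $\cG\ne0$ be a torsion free quotient of $\Sym^\bullet\cT$ by a graded ideal, which vanishes in degrees greater than $n$.

Then $\deg\cG\ge\frac n2\rk\cG\cdot\sum_j\deg\cT_j$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. We may pass to finite covers of the curve, dividing all degrees by the degree of the cover. Since $\deg\cT_j\le0$, on some cover $\cT_j$ has a quotient line bundle of degree at most $\epsilon$; otherwise it would be ample. The kernel again has nef dual. Repeating this and saturating, we obtain a full flag of subbundles of $\cT$, with quotients $L_1,\dots,L_q$, and numbers $\ell_i\le\epsilon$ such that $\deg L_i\ge\ell_i$ and $\sum\ell_i=\sum\deg\cT_j$.

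Choose a basis $x_1,\dots,x_q$ of the generic fibre of $\cT$ whose first $i$ elements span the $i$-th step of the flag. The lexicographic order with $x_q>\dots>x_1$ defines a filtration of each $\Sym^k\cT$, with graded pieces $\bigotimes L_i^{a_i}$. In the induced filtration of $\cG$, the piece indexed by $a$ is this line bundle if $x^a$ is not a leading monomial of the ideal, and is a torsion sheaf otherwise. Let $\Lambda$ be the set of exponents of the first kind. Then $|\Lambda|=\rk\cG$, and $\Lambda$ is closed under decreasing the coordinates. If all coordinates but $a_i$ are fixed, then $a_i$ runs through a set $\{0,\dots,k\}$ with $k\le n$. So the average of $a_i$ on $\Lambda$ is at most $n/2$. As $\ell_i-\epsilon\le0$, we get
\[
\deg\cG\ge\sum_{a\in\Lambda}\sum_ia_i(\ell_i-\epsilon)\ge\frac n2|\Lambda|\sum_i(\ell_i-\epsilon).
\]
Now let $\epsilon$ tend to zero.
\end{proof}

\begin{proposition}\label{p_arakelov}
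Let $V$ be a $\Q$-factorial model of $K$, and let $\Delta\ge\Theta_V$ be a $\Q$-divisor such that $(V,\Delta)$ is dlt. Let $\mu\colon V\to Z$ be a projective morphism such that $K_V+\Delta$ is $\mu$-nef, and let $H$ be ample on $V$. Let $s$ be an admissible $\Q$-form, let $E$ be a component of $\lfloor\Delta\rfloor$, and let $S$ be a component of a general fibre of $E\to\mu(E)$, of dimension $e\ge1$.

Then
\[
D_V(s)\cdot H^{e-1}\cdot S\le\frac n2(K_V+\Delta)\cdot H^{e-1}\cdot S .
\]
\end{proposition}

\begin{proof}
Let $\Delta_0=\max\{\Theta_V,\lfloor\Delta\rfloor\}\le\Delta$. Let $V^\circ\subset V$ be the union of the images of the charts of $(V,\Delta_0)$. It is open, it is covered by finitely many charts, and $E\setminus V^\circ$ has codimension at least two in $E$ by Lemma \ref{l_chart}.

Choose a prepared alteration $\pi\colon W\to V$ whose function field contains the Galois closures of the function fields of these charts, and such that $\Sigma_W\supset\pi^{-1}(\lfloor\Delta\rfloor)$. Let $W\to V_1\to V$ be its Stein factorisation, and let $W^\circ$ and $V_1^\circ$ be the preimages of $V^\circ$. Locally, $V_1^\circ\to V$ factors through a chart. So $T(V,\Delta_0)$ is locally free on $V_1^\circ$. Its pull-back $\cT$ to $W^\circ$ contains $T_W(-\log\Sigma_W)$, because logarithmic forms on a chart pull back to logarithmic forms on $W$.

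Let $A$ be the largest divisor on $W^\circ$ for which the rule $\xi_1\cdots\xi_k\mapsto\theta(\xi_1)\cdots\theta(\xi_k)\sigma$ defines a morphism
\[
\Phi\colon\Sym^\bullet\cT\otimes\cO(A)\to\cE|_{W^\circ}.
\]
The locus where $\Phi$ vanishes has codimension at least two. The image of $\Phi$ is stable under $T_W(-\log\Sigma_W)$. So (H2) gives
\begin{equation}\label{e_deg}
\deg\operatorname{im}(\Phi|_C)\le0
\end{equation}
for every smooth projective curve $C$ mapping to $W^\circ$.

\medskip

We first show that $A\ge\pi^*D_V(s)$ on $W^\circ$. By Lemma \ref{l_vz}, the difference is exceptional over $V_1^\circ$. Let $C$ be a curve which is contracted in $V_1^\circ$ and such that $\Phi|_C\neq0$. Then $\cT|_C$ is trivial, so $\operatorname{im}(\Phi|_C)\otimes\cO(-A)$ is globally generated. By \eqref{e_deg}, we get $A\cdot C\le0$. The claim follows from Lemma \ref{l_neg}, applied to $W^\circ\to V_1^\circ$.

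\medskip

By adjunction, write $(K_V+\Delta)|_S=K_S+\Delta_S$ and $(K_V+\Delta_0)|_S=K_S+\Delta_{0,S}$. Then $(S,\Delta_S)$ is log canonical, $K_S+\Delta_S$ is nef, and $\Delta_{0,S}\le\Delta_S$. Let $E_1\subset V_1$ be a prime divisor over $E$, and let $E_W\subset W$ be its strict transform. Take a cover $S_1\to S$ which is adapted to both boundaries and which factors through the normalisation of $E_1$. Let $C\subset S_1$ be a general complete intersection curve as in Theorem \ref{t_cp}. Since $S$ and $C$ are general, $C$ maps into $V^\circ$, it lifts to $E_W$, and its lift meets any prescribed dense open subset of $E_W$. In particular,
\begin{itemize}
\item $\Phi|_C\ne0$;
\item $\pi^*D_V(s)\cdot C\le A\cdot C$; and
\item $\cT=T_W(-\log\Sigma_W)$ at the generic point of $C$, because $m_E\Delta_0=1$.
\end{itemize}
By the last property, the kernel of $\Phi|_C$ is a graded ideal at the generic point of $C$. Hence the torsion free sheaf $\cG=\operatorname{im}(\Phi|_C)\otimes\cO(-A)$ is a quotient of $\Sym^\bullet\cT|_C$ by a graded ideal. It vanishes in degrees greater than $n$.

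Let $(V',\Sigma')$ be one of our charts, let $E'$ be a component of $\Sigma'$ over $E$, and let $S'$ be a general fibre of $E'\to\mu(E)$. The bundle $T_{V'}(-\log\Sigma')|_{S'}$ has a natural filtration with three graded pieces. They are the trivial line bundle generated by the Euler field of $E'$, the logarithmic tangent bundle of $(S',(\Sigma'-E')|_{S'})$, and the trivial normal bundle of $S'$ in $E'$. By adjunction, the components of $S'$ over $S$ are charts of $(S,\Delta_{0,S})$. These filtrations agree generically, so they glue to a filtration of $\cT|_C$ with graded pieces
\[
\cO_C,\qquad T(S,\Delta_{0,S})|_C,\qquad\cO_C^{\oplus(d-1-e)}.
\]
The middle piece contains $T(S,\Delta_S)|_C$, whose dual is nef by Theorem \ref{t_cp} and has degree $(K_V+\Delta)\cdot C$. By \eqref{e_deg} and Lemma \ref{l_slope},
\[
0\ge\rk\cG\,(A\cdot C)+\deg\cG\ge\rk\cG\,\Big(A\cdot C-\frac n2(K_V+\Delta)\cdot C\Big).
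\]
The image of $C$ in $V$ is numerically a positive multiple of $H^{e-1}\cdot S$, so the result follows.
\end{proof}

\begin{corollary}\label{c_dlt}
Let $\Delta\ge\Theta_Z$, $\mu\colon V\to Z$ and $F$ be as in \eqref{e_F}. Let $s$ be an admissible $\Q$-form, and let $G\le D_Z(s)$ be a $\Q$-Cartier $\Q$-divisor.

Then $D_V(s)\ge\mu^*G-\frac n2F$.
\end{corollary}

\begin{proof}
The divisor $D_V(s)-\mu^*G+\frac n2F$ has effective push-forward, and it is numerically equivalent to $D_V(s)-\frac n2(K_V+\Delta_V)$ over $Z$. Every exceptional divisor is a component of $\lfloor\Delta_V\rfloor$. So Proposition \ref{p_arakelov} and Lemma \ref{l_neg} apply.
\end{proof}

\section{Proof of the Main Theorems}

We first extend Corollary \ref{c_dlt} to all valuations. In the next two statements, $(X/Z,B)$ is generically good and $B_\eta$ is a $\Q$-divisor. Proposition \ref{p_acss} and Lemma \ref{l_kummer} give a smooth alteration $\widetilde Z\to Z$ and a locally stable family $\widetilde g\colon(\widetilde Y,\widetilde C)\to\widetilde Z$. Let $m>0$ be sufficiently divisible, so that $L=m(K_{\widetilde Y/\widetilde Z}+\widetilde C)$ is Cartier and relatively base point free. Set $\cV=\widetilde g_*\cO(L)$. The generic fibre of $\cV$ is obtained from $\cV_K=H^0(X_\eta,m(K_{X_\eta}+B_\eta))$ by extension of scalars.

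\begin{lemma}\label{l_bundle}
The sheaf $\cV$ is locally free and nef. Let $W\to\widetilde Z$ be a smooth alteration and let $0\neq x\in\cV_K^{\otimes k}$. Then $x^{1/m}$ is an admissible $\Q$-form on the $k$-th power of $(X_\eta,B_\eta)$, and $mD_W(x^{1/m})$ is the divisor of $x$ as a rational section of the pull-back of $\cV^{\otimes k}$.
\end{lemma}

\begin{proof}
For local freeness we argue as in \cite{Fuj16}. Over a general smooth curve through a given point of $\widetilde Z$, the total space is a log canonical pair without vertical log canonical centres, and $L$ minus its log canonical divisor is relatively semi-ample. By \cite[Theorem 6.3]{Fuj11} on a log resolution and the Leray spectral sequence, the first higher direct image of $L$ is torsion free on this curve. So $h^0(L)$ is constant on the fibres of $\widetilde g$, and $\cV$ is locally free and commutes with base change. Over any smooth projective curve mapping to $\widetilde Z$, the total space is semi-log canonical. As $L$ is relatively base point free, $\cV$ is nef by \cite[Theorem 1.11]{Fuj18}.

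Products of semi-log canonical pairs are semi-log canonical. So the $k$-th fibre power of $\widetilde g$ is locally stable, and so is its base change to the local ring of a prime divisor of $W$. By the K\"unneth formula, the relative log $m$-canonical forms on this base change make up the stalk of the pull-back of $\cV^{\otimes k}$. The last assertion now follows from Lemma \ref{l_weight}(2).
\end{proof}

\begin{proposition}\label{p_flat}
Assume that $Z$ is $\Q$-factorial and that $(Z,\Delta)$ is log canonical for some $\Q$-divisor $\Delta\ge\Theta_Z$. Then
\begin{enumerate}
\item $\cV$ has degree zero on every curve contracted by $\widetilde Z\to Z$; and
\item $w_v(s)\ge v(D_Z(s))$ for every admissible $\Q$-form $s$ and every divisorial valuation $v$ with centre on $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (1). Let $r=\rk\cV$, let $x$ generate $\det\cV_K\subset\cV_K^{\otimes r}$, and set $s_0=x^{1/m}$. Fix a closed point $z\in Z$. We shrink $Z$ around $z$ and add general hypersurfaces through $z$ to $\Delta$, with small coefficients, until $z$ becomes a log canonical centre. Let $\mu\colon V\to Z$ be a dlt modification on which there is a prime divisor $E$ with $\mu(E)=z$. Corollary \ref{c_dlt}, applied to the $r$-th power of the generic fibre and with $F=0$, gives
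\begin{equation}\label{e_det}
D_V(s_0)\ge\mu^*D_Z(s_0).
\end{equation}

Let $\pi\colon W\to Z$ be a smooth alteration which dominates $V$ and $\widetilde Z$, and whose function field is Galois over $K$. Let $W\to Z_1\to Z$ be its Stein factorisation. Since $\det\cV$ is a subbundle of $\cV^{\otimes r}$, Lemma \ref{l_bundle} shows that $mD_W(s_0)$ is a divisor of the pull-back of $\det\cV$. In particular, it is nef. The divisor
\[
N=\pi^*D_Z(s_0)-D_W(s_0)
\]
is exceptional over $Z_1$. By the negativity lemma, $N\ge0$, and each fibre of $W\to Z_1$ is either contained in $\Supp N$ or disjoint from it. By \eqref{e_det} and Lemma \ref{l_weight}(1), no divisor dominating $E$ is a component of $N$. The Galois group acts transitively on the points of $Z_1$ above $z$, so the fibre over each of them contains such a divisor. Hence $\Supp N$ is disjoint from $\pi^{-1}(z)$, and $\det\cV$ is numerically trivial on $\pi^{-1}(z)$. This proves (1).

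For (2), choose $m$ so that $s^m\in\cV_K$. Let $\pi\colon W\to Z$ now be a smooth alteration dominating $\widetilde Z$ on which an extension of $v$ is a divisor. By Lemma \ref{l_bundle}, $s^m$ defines a map from $\cO_W(mD_W(s))$ to the pull-back of $\cV$ which vanishes only in codimension at least two. On a curve $C$ contracted by $\pi$, the bundle $\cV$ is nef of degree zero, so its subsheaves have non-positive degree. Thus $D_W(s)\cdot C\le0$, unless $C$ lies in the vanishing locus. Lemma \ref{l_neg}, applied to the birational part of the Stein factorisation of $\pi$, gives $D_W(s)\ge\pi^*D_Z(s)$. We conclude by Lemma \ref{l_weight}(1).
\end{proof}

\begin{theorem}\label{t_hartogs}
Let $(X/Z,B)$ be generically good, and let $\Delta\ge\Theta_Z$ and $F$ be as in \eqref{e_F}. Let $s$ be an admissible form such that $D_Z(s)\ge0$.

Then $w_v(s)\ge-\frac n2v(F)$ for every divisorial valuation $v$ with centre on $Z$.
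\end{theorem}

\begin{proof}
Suppose first that $B_\eta$ and $s$ are rational. Proposition \ref{p_flat} over the base $(V,\Delta_V)$ and Corollary \ref{c_dlt} give
\[
w_v(s)\ge v(D_V(s))\ge-\tfrac n2v(F).
\]

In general, write $s=\prod s_j^{c_j}$ and regard the $c_j$ and the non-zero coefficients of $B_\eta$ as variables. Admissibility is a finite system of rational linear inequalities. So is the condition $D_Z(s)\ge0$, by Lemma \ref{l_weight}(2) applied to a fixed log resolution: for all but finitely many $P$, the relevant numbers $a_u(s_j\wedge\omega)$ are all zero. Let $\Pi$ be the smallest rational affine subspace containing $(s,B_\eta)$. Then $(s,B_\eta)$ is a convex combination of rational solutions $(s^{(i)},B^{(i)})\in\Pi$, which we may take arbitrarily close to it.

Each $B^{(i)}$ then has the same support as $B_\eta$, and hence the same degeneration divisor. Moreover, $(X_\eta,B^{(i)})$ is log canonical and has a good minimal model on the same variety as $(X_\eta,B_\eta)$ does. Indeed, being $\R$-Cartier, the required inequalities between discrepancies, and being a pull-back from the ample model are finitely many rational linear conditions, while ampleness is open. The rational case applies to each $s^{(i)}$, and the result follows from the concavity of $w_v$.
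\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main1}]
Replacing $(Z,\Delta)$ by a dlt modification changes neither $K_Y+C-g^*(K_Z+\Delta)$ nor the function $b$. So, by \eqref{e_disc}, we may assume that $(Z,\Delta)$ is $\Q$-factorial and dlt.

Let $(Y'/Z',C')$ be as in Proposition \ref{p_acss}, and write $K_{Z'}+\Delta'=\alpha^*(K_Z+\Delta)$. Let $\widehat Y\to Y'$ be a high log resolution, with induced morphism $h\colon\widehat Y\to Z$. Let $(\widehat Y,\widehat C)$ be the crepant pull-back of $(Y',C'+g'^*(\Delta'-\Sigma'))$. Then
\[
K_{\widehat Y}+\widehat C=M+h^*(K_Z+\Delta),
\]
where $M$ is the pull-back of $M_{Y'}$. The function $b$ for $(\widehat Y,\widehat C)$ and $(Z,\Delta)$ is the same as the one for $(Y',C')$ and $(Z',\Sigma')$. In particular $b\ge0$, the pair $(\widehat Y,\widehat C)$ is log canonical, and $(\widehat Y/Z,\widehat C)$ has properties (1)--(4). It remains to contract, crepantly, the components of $\widehat C$ with negative coefficient and the divisors excluded by (5).

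\medskip

We first choose a set $\mathcal S$ of vertical divisors to keep. Let $P\subset Z$ be a prime divisor. If $m_P\Delta=1$, we put in $\mathcal S$ the divisors on $Y'$ which dominate $P$. They satisfy $b=0$, so they have coefficient one in $\widehat C$. By Lemma \ref{l_weight}, for every admissible $s$, one of them computes $w_P(s)$.

If $m_P\Delta<1$, then $r_P<\infty$. We put in $\mathcal S$ the valuation $u_P$ of $\CC(X)$ induced by the special fibre of the chosen smooth model. We have $u_P(t)\le r_P$, and by Lemma \ref{l_weight}, $u_P$ computes $w_P(s)$ for every admissible $s$. Since $M_{Y'}$ is semi-ample over $Z'$, there is a form $s$ such that, over the generic point of $P$, the divisor $\Gamma(s)$ on $Y'$ is effective and has no vertical component. Then $w_P(s)=0$, and \eqref{e_b} gives $u_P(\Gamma(s))+b(u_P)=0$. Hence $b(u_P)=0$, and the coefficient of $u_P$ in $\widehat C$ is
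\[
1-u_P(t)(1-m_P\Delta)\ge1-r_P\cdot\frac1{r_P}=0 .
\]

For almost all $P$, the valuation $u_P$ is the only divisor on $\widehat Y$ which dominates $P$. So, taking $\widehat Y$ high enough, we may assume that all members of $\mathcal S$ are divisors on $\widehat Y$. We may also assume that the finitely many other vertical prime divisors form, together with $\widehat C$ and $h^*\lfloor\Delta\rfloor$, a simple normal crossing divisor.

Let $C_\epsilon=\widehat C-\epsilon h^*\lfloor\Delta\rfloor$ for a small rational $\epsilon>0$. Its coefficients along $\mathcal S$ are non-negative. Its vertical coefficients are less than one, because $b\ge0$ and $(Z,\Delta-\epsilon\lfloor\Delta\rfloor)$ is klt. Choose $N\ge0$ such that $C_\epsilon+N$ is a boundary with vertical coefficients less than one, and such that the components of $N$ are exactly the vertical prime divisors outside $\mathcal S$ and the horizontal divisors with negative coefficient in $\widehat C$. The latter are exceptional over $Y'$. By Theorem \ref{t_mmp}, there is a $(K_{\widehat Y}+C_\epsilon+N)$-MMP $\phi\colon\widehat Y\dashrightarrow Y$ over $Z$ which ends with a good minimal model.

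\medskip

We claim that, over any open subset of $Z$, every effective divisor $\R$-linearly equivalent to $M+N$ is at least $N$. Write such a divisor as $\Gamma(s)+N$. Pushing it forward to the generic fibre of $Y'$, we see that $s$ is admissible. For $u\in\mathcal S$, formula \eqref{e_b} gives $a_u(s\wedge\omega)=u(\Gamma(s))\ge0$. Thus $D_Z(s)\ge0$. Theorem \ref{t_hartogs}, with $F=0$, now gives $D_{Z'}(s)\ge0$. Every vertical prime divisor on $Y'$ lies over a divisor of $Z'$ and satisfies $b=0$. So $\Gamma(s)$ is effective on $Y'$ by \eqref{e_b}, and hence also on $\widehat Y$. This proves the claim.

Let $p$ and $q$ be the morphisms to $\widehat Y$ and $Y$ from a common resolution, and write
\[
p^*(K_{\widehat Y}+C_\epsilon+N)=q^*\big(K_Y+\phi_*(C_\epsilon+N)\big)+R,
\]
where $R\ge0$ is $q$-exceptional. The first term on the right is semi-ample over $Z$, so the claim implies that $R\ge p^*N$. In particular, $\phi$ contracts $N$. The effective $q$-exceptional divisor $R-p^*N$ is $q$-nef, because $M$ is nef. So it is zero by the negativity lemma.

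It follows that $(Y,C)$, with $C=\phi_*\widehat C$, is crepant to $(\widehat Y,\widehat C)$. Moreover $C\ge\phi_*(C_\epsilon+N)\ge0$. This proves (1)--(4). Every vertical prime divisor on $Y$ belongs to $\mathcal S$, which gives (5).

In the situation of (6), we have $r_P=1$ for $P\not\subset\Delta$. The coefficients computed above then show that the vertical part of $C$ is $g^{-1}(\Delta)$. Together with log stability, this gives Property $(*)$. Finally, $g$ is equidimensional by Lemma \ref{l_kummer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main2}]
We may assume that $Z$ is affine. Let $M=K_X+B-f^*(K_Z+B_Z)$, and compute $\Gamma$ and $b$ for $(X,B)$ and $(Z,B_Z)$. Fix a prime divisor $v$ on $Z'$, a valuation $u$ over $v$, and $\epsilon>0$.

We claim that there is a form $s$ with $\Gamma(s)\ge0$ and $u(\Gamma(s))<\epsilon$. Over a dense open subset of $Z$, the divisor $M$ is semi-ample, since it is nef and $(X,B)$ has a good minimal model there. Compactify the associated contraction over $Z$ and flatten it. We obtain a birational morphism $X_1\to X$ and an equidimensional contraction $h\colon X_1\to T$, with $T$ smooth and projective over $Z$, such that $M|_{X_1}\sim_\R h^*H+D$. Here $H$ is big over $Z$ and $D$ is vertical over $Z$. Changing $H$ by a divisor vertical over $Z$, we may assume that $D\ge0$ and that $\Supp D$ does not contain the whole preimage of any prime divisor of $T$. As $D$ is $h$-nef, it is zero by \cite[Lemma 3.3]{Bir}. So $H$ is nef and big over $Z$, and the claim follows from Kodaira's lemma.

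The form $s$ is admissible. By the definition of $B_Z$, we have $b(u')\ge0$ whenever $u'$ lies over a prime divisor of $Z$. Hence $D_Z(s)\ge0$ by \eqref{e_b}. By \eqref{e_b} and Theorem \ref{t_hartogs},
\[
b(u)>a_u(s\wedge\omega)-\epsilon\ge u(t)\,w_v(s)-\epsilon\ge-\frac n2u(t)\,v(F)-\epsilon .
\]
Let $\epsilon$ tend to zero and apply \eqref{e_disc}. This proves the inequality. If $F=0$, it holds on every birational model of $Z$ by push-forward, which is BP semi-stability.
\end{proof}

\section{Applications}

\subsection{The lc trivial case}

\begin{proof}[Proof of Theorem \ref{t_trivial}]
The pair is generically good, and the canonical bundle formula gives
\[
\alpha^*M_Z-M_{Z'}=K_{Z'}+B_{Z'}-\alpha^*(K_Z+B_Z).
\]
So the upper bound is Theorem \ref{t_main2}. The lower bound follows from the negativity lemma, because the moduli b-divisor is b-nef \cite{Amb,Kol07,FG}.
\end{proof}

\subsection{Optimality}

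\begin{example}\label{ex_sharp}
Let $Z=\mathbb A^2$, with coordinates $z_1,z_2$. Let $f\colon X\to Z$ be the $n$-th fibre power of the family of projective plane cubics
\[
y^2=x(x-z_1)(x-z_2),
\]
and let $B=0$. The morphism $f$ is flat and Gorenstein, with reduced fibres and smooth generic fibre, so $X$ is normal. The product $s$ of the forms $dx/y$ generates $\omega_{X/Z}$. Away from the origin, the fibres are products of curves with at worst nodes. Hence $B_Z=0$ and $\Gamma(s)=0$.

The family is smooth outside $\Delta=(z_1z_2(z_1-z_2)=0)$, so $\Delta\ge\Theta_Z$. The blow-up $\alpha\colon Z'\to Z$ of the origin is a dlt modification of $(Z,\Delta)$, and $F$ is its exceptional curve $E$. Write $z_1=t$ and $z_2=t\lambda$. After adjoining $t^{1/2}$, the substitution $x=tx'$, $y=t^{3/2}y'$ gives a smooth model at $E$. On this model $s$ is $t^{-n/2}$ times a generator of the relative canonical sheaf. Thus $w_E(s)=-n/2$. By \eqref{e_b} and \eqref{e_disc},
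\[
K_{Z'}+B_{Z'}=\alpha^*(K_Z+B_Z)+\frac n2F .
\]
So the constant in Theorems \ref{t_main2} and \ref{t_trivial} cannot be lowered for any $n\ge1$.
\end{example}

\begin{example}
The same family shows that $\Theta_Z$ cannot be replaced by the discriminant $B_Z$ in Theorem \ref{t_main1}. Here $(Z,B_Z)=(\mathbb A^2,0)$ is log smooth. Suppose that $(Y/Z,C)$ satisfies (1), (2), (3) and (5). Then $M_Y$ is nef and trivial on the generic fibre. By (5) and \cite[Lemma 3.3]{Bir}, it is a pull-back from $Z$. So $(Y/Z,C)$ is a BP stable lc trivial fibration, and its moduli b-divisor descends to $Z$. This b-divisor depends only on the generic fibre, and by Example \ref{ex_sharp} it satisfies $\alpha^*M_Z-M_{Z'}=\frac n2E\ne0$. This is a contradiction.
\end{example}

\end{document}
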